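# Hitting holes on bounded treewidth graphs: optimal algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chordal Vertex Deletion and Chordal Edge Deletion ask whether a graph can be made chordal by removing at most $k$ vertices or at most $k$ edges, respectively. We determine how their complexity depends on the width $w$ of a given tree decomposition. For vertex deletion we give a randomized algorithm running in time $3^w\cdot n^{O(1)}$ and a deterministic one running in time $(2^\omega+1)^w\cdot n^{O(1)}$. The best previous base was $3\cdot2^{\omega-1}+1$, due to Włodarczyk [ICALP 2023], who asked whether the faster techniques known for Feedback Vertex Set extend to this problem. For edge deletion we give an algorithm running in time $2^{w^2/4+O(w\log w)}\cdot n$. Under the Primal Pathwidth SETH, neither the base $3$ nor the coefficient $1/4$ can be lowered. Moreover, time $2^{o(w^2)}\cdot n^{O(1)}$ for edge deletion would imply $\mathsf{FPT}=\mathsf{W[1]}$. The algorithms extend an idea that Baste, Sau, and Thilikos used to hit $C_4$-minors: replace the forbidden structure by an identity between numbers of cliques and numbers of connected components.

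## 1 Introduction

A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*. An instance of Chordal Vertex Deletion (ChVD) is a graph $G$ with an integer $k$. It is positive if removing at most $k$ vertices makes $G$ chordal. Chordal Edge Deletion (ChED) is the same question for edges. On triangle-free graphs, ChVD coincides with Feedback Vertex Set (FVS).

Both problems are fixed-parameter tractable by treewidth, by Courcelle's theorem [5]. We look for the best dependence on the width $w$ of a tree decomposition supplied with the input.

For FVS, the Cut&Count technique of Cygan et al. [6] gives a randomized $O^*(3^w)$ algorithm, where $O^*$ hides factors polynomial in the input size. The determinant approach [3] with fast exterior multiplication [18] gives a deterministic $O^*((2^\omega+1)^w)$ algorithm, where $\omega<2.372$ is the matrix multiplication exponent.

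For ChVD, Jansen, de Kroon, and Włodarczyk [9] obtained time $O^*(2^{O(w^2)})$. Włodarczyk [19] then used representative families in a graphic matroid to reach $O^*((3\cdot2^{\omega-1}+1)^w)$. This base is about $8.77$ for the above value of $\omega$, and would be $7$ if $\omega=2$. He asked whether Cut&Count or the determinant approach applies to ChVD, and he left the complexity of edge deletion open. Saitoh, Yoshinaka, and Bodlaender [17] gave explicit algorithms for edge deletion to interval graphs and related classes.

**Our results and techniques.** We answer the question for both techniques, and we settle ChED.

- ChVD has a randomized $O^*(3^w)$ algorithm (Theorem 1). Given an elimination forest of height $h$, it runs in time $O^*(3^h)$ and polynomial space (Theorem 2).
- ChVD has a deterministic $O^*((2^\omega+1)^w)$ algorithm, so the base is below $6.18$. On path decompositions it takes time $O^*(5^w)$ (Theorem 3).
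- ChED can be solved in time $2^{w^2/4+O(w\log w)}\cdot n$ (Theorem 4).
- The base $3$ and the coefficient $1/4$ are optimal under the Primal Pathwidth SETH. Unless $\mathsf{FPT}=\mathsf{W[1]}$, ChED has no $O^*(2^{o(w^2)})$ algorithm (Theorems 5 and 6).

Our starting point is the algorithm of Baste, Sau, and Thilikos [1] for hitting $C_4$-minors. They show that a graph with no diamond subgraph excludes $C_4$ as a minor exactly when
$$\#\text{vertices}-\#\text{edges}+\#\text{triangles}=\#\text{components}.\tag{1}$$
Every triangle lies in a bag, so the left side can be counted along the decomposition. Only connectivity remains, and algebraic tools handle it.

Chordal graphs satisfy an analogous identity, due to McKee [14]. It involves all cliques, and the components of the common neighborhood of each clique. Cliques still lie in bags, but a bag now seems to need exponentially many connectivity tests. However, the identity applied to the bag itself shows that $b$ retained vertices need at most $b$ bits of Cut&Count information in total. Summing $2^b$ over the subsets of a bag gives the base $3$.

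**Related results and discussion.** The chordality criterion at the end of Lemma 2 and the dimension bound in Lemma 3 are linear-algebraic forms of results of Włodarczyk [19]. What we add is an exact gluing formula, valid also for non-chordal graphs, and linear maps between the spaces of different bags. These make counting possible. His algorithm retains two advantages: it allows arbitrary vertex weights, and it is linear in $n$.

We detect solutions through divisibility by powers of two, as Li and Nederlof [12] do for forests. Theorem 2 extends a result of Hegerfeld and Kratsch [8] for FVS. The squared exterior products in Section 5 come from the determinant approach [3] and extensor coding [4]. For ChED, a bound of $O^*(2^{O(w^2)})$ can be extracted from the methods of [9, 19], but we know of no earlier superexponential lower bound.

Cygan et al. [6] proved that the base $3$ is optimal for FVS under the Strong Exponential Time Hypothesis (SETH). A recent preprint [16] announces a refutation of the Exponential Time Hypothesis, and hence of the SETH. We assume neither, and reduce instead from satisfiability parameterized by pathwidth [11]. Theorem 5 is thus a version of the bound of [6] under a weaker hypothesis. Both of our reductions use the grouping of variables from [13].

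**Organization of the paper.** Section 2 fixes notation, and Section 3 develops the counting identity. Sections 4, 5, and 6 contain the algorithms, and Sections 7 and 8 the lower bounds. Section 9 lists open questions.

## 2 Preliminaries

**Graphs.** Graphs are finite and simple unless stated otherwise, and $n=|V(G)|$ for the input graph $G$. We write $\mathrm{cc}(H)$ for the number of connected components of $H$, which is $0$ for the empty graph. The empty set counts as a clique, and $q(H)$ is the number of *non-empty* cliques of $H$. The *link* $H_K$ of a clique $K$ is the subgraph induced by the vertices outside $K$ that are adjacent to all of $K$. In particular, $H_\emptyset=H$.

**Chordal graphs.** A vertex is *simplicial* if its neighborhood is a clique. We use the following standard facts [7].

- A graph is chordal if and only if it can be emptied by repeatedly removing a simplicial vertex. The vertices of any prescribed clique can be removed last.
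- A chordal graph on $b\ge1$ vertices has at most $b$ maximal cliques, and they can be listed in polynomial time.
- If two non-adjacent neighbors of $v$ are joined by a path whose internal vertices avoid $N[v]$, then the graph has a hole.

**Tree decompositions.** We may assume that the given decomposition is *nice* and has $O((w+1)n)$ nodes [10]. It is rooted at a node $t_0$, and the bags $X_t$ of the root and the leaves are empty. Every non-leaf node either *introduces* one vertex, *forgets* one vertex, or *joins* two children having the same bag as itself. The children of $t$ are denoted by $t'$ and $t''$, and $V_t$ is the union of the bags in the subtree of $t$.

**Algebraic tools.** For a finite-dimensional space $U$ over $\mathbb Q$, let $\Lambda U$ be its exterior algebra. A *blade* $\alpha$ of a subspace $P$ is a non-zero multiple of the exterior product of a basis of $P$, and we write $[\alpha]=P$. The blades of the zero subspace are the non-zero scalars. Blades have two properties that we need.

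- We have $\alpha\wedge\beta\ne0$ if and only if $[\alpha]\cap[\beta]=0$. In that case $[\alpha\wedge\beta]=[\alpha]+[\beta]$.
- A linear map $\iota$ induces a linear map $\Lambda\iota$, and $\Lambda\iota(\alpha)\ne0$ if and only if $[\alpha]\cap\ker\iota=0$. In that case $[\Lambda\iota(\alpha)]=\iota[\alpha]$.

**Proposition 1 (Isolation Lemma [15]).** *Let $\mathcal F$ be a non-empty family of subsets of an $n$-element set, and give the elements independent uniform weights in $\{1,\dots,2n\}$. With probability at least $1/2$, exactly one member of $\mathcal F$ has maximum total weight.*

**Proposition 2 (Włodarczyk [18]).** *The exterior product of two elements of $\Lambda\mathbb Q^D$ with $\ell$-bit integer coordinates can be computed in time $2^{\omega D/2}(D+\ell)^{O(1)}$.*

In [18] this operation is called non-commutative subset convolution.

**Complexity hypothesis.** The *primal graph* of a CNF formula has the variables as vertices, two being adjacent if they share a clause. The *Primal Pathwidth SETH* (pw-SETH) [11] states that, for every $\delta>0$, 3-SAT cannot be solved in time $O^*((2-\delta)^p)$ when a path decomposition of the primal graph of width $p$ is given. Our reductions are deterministic, so they also apply to randomized algorithms under the randomized versions of the hypotheses.

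## 3 A counting characterization of chordal graphs

For a graph $H$, define
$$\mu(H)=\sum_{K\text{ clique of }H}\mathrm{cc}(H_K)\;-\;q(H).$$
If $H$ has no diamond subgraph, then $\mu(H)$ is the right side of (1) minus its left side. We include a short proof of McKee's theorem.

**Lemma 1 (McKee [14]).** *Every graph $H$ satisfies $\mu(H)\ge0$, with equality if and only if $H$ is chordal.*

*Proof.* Let $v\in V(H)$, $H'=H-v$, and $D=H[N(v)]$. The cliques containing $v$ are the sets $K\cup\{v\}$ with $K$ a clique of $D$, and the link of such a set is $D_K$.

A clique of $H'$ that is not contained in $D$ has the same link in $H$ and $H'$. For a clique $K$ of $D$, let $c_K$ be the number of components of $H'_K$ that meet $D_K$. Adding $v$ merges these components, so $\mathrm{cc}(H_K)=\mathrm{cc}(H'_K)+1-c_K$. Therefore
$$\mu(H)-\mu(H')=\sum_{K\text{ clique of }D}\big(\mathrm{cc}(D_K)-c_K\big).$$
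Each term is non-negative, because $D_K$ is a subgraph of $H'_K$. If $v$ is simplicial, each $D_K$ is complete or empty, and all terms vanish.

The empty graph has $\mu=0$. Hence $\mu\ge0$ for all graphs, and $\mu=0$ for chordal graphs. A hole of length $\ell$ has $\mu=1+2\ell-2\ell=1$, so every graph containing a hole has $\mu\ge1$. ∎

Fix a field. Let $W(H)$ be the vector space with one basis element $(K,C)$ for each clique $K$ and each component $C$ of $H_K$. Thus $\dim W(H)=\mu(H)+q(H)$.

If $B$ is an induced subgraph of $H$, let $\iota_{B,H}:W(B)\to W(H)$ send $(K,C)$ to $(K,C')$, where $C'$ is the component of $H_K$ containing $C$. Define
$$R(B,H)=\ker\iota_{B,H}.$$
These maps compose. Hence, for nested induced subgraphs $B\subseteq B^+\subseteq H$,
$$R(B,H)=\iota_{B,B^+}^{-1}\big(R(B^+,H)\big).\tag{2}$$

**Lemma 2.** *Let $H_1,H_2$ be induced subgraphs of $H$ that together contain all its vertices and edges. Let $B=H_1\cap H_2$ and $R_i=R(B,H_i)$. Then:*

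1. $\mu(H)=\mu(H_1)+\mu(H_2)-\mu(B)+\dim(R_1\cap R_2)$;
2. $R(H_2,H)=\iota_{B,H_2}(R_1)$ *and* $R(B,H)=R_1+R_2$.

*In particular, $H$ is chordal if and only if $H_1$ and $H_2$ are chordal and $R_1\cap R_2=0$.*

*Proof.* The space $W(H)$ is generated by the pairs $(K,v)$ with $v\in V(H_K)$, subject to the relations $(K,u)=(K,v)$ for $uv\in E(H_K)$. The vertices involved in any one generator or relation form a clique, which lies in $H_1$ or in $H_2$. The generators belonging to both graphs are those of $B$. Writing $\iota_i=\iota_{B,H_i}$, we obtain
$$W(H)\cong\big(W(H_1)\oplus W(H_2)\big)\big/\{(-\iota_1x,\ \iota_2x):x\in W(B)\}.$$
The subspace factored out has dimension $\dim W(B)-\dim(R_1\cap R_2)$. Together with $q(H)=q(H_1)+q(H_2)-q(B)$, this gives the first item.

A vector $(0,y)$ vanishes in the quotient exactly when $y=\iota_2x$ for some $x\in R_1$. Thus $R(H_2,H)=\iota_2(R_1)$, and (2) gives $R(B,H)=R_1+R_2$. The last statement follows from the first item and Lemma 1. ∎

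The space $W(B)$ can have exponential dimension, but we need only a small part of it. Let $U(B)$ consist of the vectors whose coefficients sum to zero for each clique $K$ separately, and let $d(B)=\dim U(B)$. The map $\iota_{B,H}$ preserves these sums. Consequently it sends $U(B)$ into $U(H)$, and $R(B,H)\subseteq U(B)$. From now on, we restrict all maps $\iota$ to the spaces $U$. This does not affect (2) or Lemma 2.

**Lemma 3.** *Let $B$ be a chordal graph on $b$ vertices. Then $d(B)\le b$. A basis of $U(B)$ can be computed in polynomial time, as can the matrix of $\iota_{B',B}$ for any induced subgraph $B'$. As $H$ varies, $R(B,H)$ takes at most $2^{O(b\log b)}$ values.*

*Proof.* Let $c$ be the number of maximal cliques of $B$. These are precisely the cliques with an empty link. Each of the other $q(B)+1-c$ cliques imposes one equation on $U(B)$, and these equations are independent. Lemma 1 gives $\dim W(B)=q(B)$, so $d(B)=c-1\le b$.

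For each $K$ whose link has components $C_0,\dots,C_j$ with $j\ge1$, take the vectors $(K,C_i)-(K,C_0)$ for $1\le i\le j$. These form a basis of $U(B)$. Every such $K$ is an intersection of two maximal cliques: extend $K$ once through a vertex of $C_0$ and once through a vertex of $C_1$. Hence all these cliques can be found in polynomial time. The matrix of $\iota_{B',B}$ is read off from the inclusions between components.

Finally, $R(B,H)$ is determined by which components of each disconnected link $B_K$ lie in a common component of $H_K$. These links have at most $2d(B)\le2b$ components in total, which gives the last bound. ∎

For subsets $A\subseteq S$ of $V(G)$, we write $\mu(S)$, $U(A)$, $d(A)$, and $R(A,S)$ for the objects associated with $G[A]$ and $G[S]$.

## 4 A randomized single-exponential algorithm for ChVD

We work with the spaces above over $\mathbb F_2$. Give each vertex a positive integer weight $\rho(v)$, to be chosen later, and extend $\rho$ additively to sets. The plan is to compute a generating polynomial in which each retained set $S$ has multiplicity $2^{\mu(S)}$. By Lemma 1, this multiplicity is odd exactly when $G[S]$ is chordal.

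Let $t$ be a node and let $A\subseteq X_t$ induce a chordal graph. Let $\mathcal S_t(A)$ consist of the sets $S\subseteq V_t$ such that $S\cap X_t=A$ and $G[S\cap X_s]$ is chordal for every node $s$ in the subtree of $t$. The graph $G[S]$ itself may have holes.

For a linear form $g:U(A)\to\mathbb F_2$, define
$$\theta(S,A,g)=\begin{cases}2^{\mu(S)+\dim R(A,S)}&\text{if }g\text{ vanishes on }R(A,S),\\0&\text{otherwise,}\end{cases}$$
and
$$f_t(A,g)=\sum_{S\in\mathcal S_t(A)}\theta(S,A,g)\,x^{\rho(S\setminus A)}\ \in\mathbb Z[x].$$
In Cut&Count terms, $\theta$ is a normalized count of the ways to extend a 2-coloring of the link components from $G[A]$ to $G[S]$. We compute the tables bottom-up.

**Leaf.** We have $f_t(\emptyset,0)=1$.

**Introduce vertex.** Let $v$ be introduced, let $A'=A\setminus\{v\}$, and let $\iota:U(A')\to U(A)$ be the map from Section 3. Then
$$f_t(A,g)=f_{t'}(A',g\circ\iota).$$
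This is clear if $v\notin A$. Otherwise, $S\mapsto S'=S\setminus\{v\}$ is a bijection from $\mathcal S_t(A)$ to $\mathcal S_{t'}(A')$. Apply Lemma 2 to $G[S']$ and $G[A]$. With $R'=R(A',S')$, it gives
$$\mu(S)=\mu(S')+\dim(R'\cap\ker\iota),\qquad R(A,S)=\iota(R').$$
Hence $\mu(S)+\dim R(A,S)=\mu(S')+\dim R'$. Also, $g$ vanishes on $\iota(R')$ if and only if $g\circ\iota$ vanishes on $R'$.

**Forget vertex.** Let $v$ be forgotten, let $A^+=A\cup\{v\}$, and let $\iota:U(A)\to U(A^+)$. Then
$$f_t(A,g)=f_{t'}(A,g)+x^{\rho(v)}\,2^{\,d(A)-d(A^+)}\sum_{g^+:\ g^+\circ\iota=g}f_{t'}(A^+,g^+),$$
where the second term is omitted if $G[A^+]$ is not chordal.

The first term accounts for the sets avoiding $v$. For $S\in\mathcal S_{t'}(A^+)$, put $R=R(A,S)$ and $R^+=R(A^+,S)$. By (2), $\iota$ induces an injection $U(A)/R\to U(A^+)/R^+$. Consider the forms $g^+$ that vanish on $R^+$ and satisfy $g^+\circ\iota=g$. There are none unless $g$ vanishes on $R$, and in that case their number is
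$$2^{(d(A^+)-\dim R^+)-(d(A)-\dim R)}.$$
Thus $\sum_{g^+}\theta(S,A^+,g^+)=2^{d(A^+)-d(A)}\theta(S,A,g)$, as required.

**Join.** We have
$$f_t(A,g)=f_{t'}(A,g)\cdot f_{t''}(A,g).$$
Indeed, the sets $S\in\mathcal S_t(A)$ correspond to the pairs $(S_1,S_2)\in\mathcal S_{t'}(A)\times\mathcal S_{t''}(A)$ through $S=S_1\cup S_2$. With $R_i=R(A,S_i)$, Lemma 2 gives $R(A,S)=R_1+R_2$ and
$$\mu(S)+\dim(R_1+R_2)=\mu(S_1)+\dim R_1+\mu(S_2)+\dim R_2.$$
So $\theta(S,A,g)=\theta(S_1,A,g)\,\theta(S_2,A,g)$.

**Theorem 1.** *Given a tree decomposition of width $w$, ChVD can be solved by a randomized algorithm in time $3^w\cdot n^{O(1)}$. It rejects every negative instance and accepts every positive instance with probability at least $1/2$.*

*Proof.* Let $M=2n^2+1$ and $\rho(v)=M+\lambda(v)$, where the $\lambda(v)$ are independent and uniform in $\{1,\dots,2n\}$. By Lemma 1,
$$f_{t_0}(\emptyset,0)\equiv\sum_{S:\ G[S]\text{ chordal}}x^{\rho(S)}\pmod 2.$$
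We accept if some coefficient of degree at least $M(n-k)$ is odd. As $\lambda(S)<M$ for every $S$, acceptance implies that a set of at least $n-k$ vertices induces a chordal graph. Conversely, apply Proposition 1 to the largest sets inducing chordal graphs. With probability at least $1/2$, exactly one of them has maximum weight, and its coefficient is odd.

By Lemma 3, each table has at most $\sum_{A\subseteq X_t}2^{|A|}\le3^{w+1}$ entries. At introduce and join nodes, each entry takes at most one polynomial operation. At a forget node, each entry of the child contributes to exactly one entry of the parent.

All degrees are polynomial in $n$. For $S\in\mathcal S_t(A)$, Lemmas 2 and 3 show that each introduce or join node contributes at most $w+1$ to $\mu(S)$. The coefficients therefore have $n^{O(1)}$ bits, and exact integer arithmetic suffices. ∎

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors.

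**Theorem 2.** *Given an elimination forest of height $h$, ChVD can be solved in time $3^h\cdot n^{O(1)}$ and polynomial space, with the error guarantee of Theorem 1.*

*Proof.* Associate with each vertex $v$ the bag of its strict ancestors and the graph induced by its ancestors and descendants. The forget and join formulas express the entry $(v,A,g)$ in terms of entries $(u,A,g)$ and $(u,A\cup\{v\},g^+)$ for the children $u$ of $v$. An empty product of children equals $1$. The final polynomial is the product of the entries $(v,\emptyset,0)$ over the roots $v$.

Evaluate these formulas recursively, without storing tables. The forms $g^+$ are the solutions of a linear system, so they can be enumerated with polynomial delay and space. Each entry is requested at most once, since it determines the entry of the parent that requests it. There are thus $O(3^hn)$ calls, and the recursion has depth $O(h)$. ∎

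## 5 A deterministic single-exponential algorithm for ChVD

We now work over $\mathbb Q$. We encode subspaces by blades, and prevent cancellations by storing sums of tensor squares $\alpha\otimes\alpha$. An element of $\Lambda U\otimes\Lambda U$ is stored as a matrix with $4^{\dim U}$ entries; the individual summands are not stored. The following lemma performs the required changes of space.

**Lemma 4.** *Let $\iota:U\to U^+$ be a linear map between spaces of dimension at most $d$. Each of the following operations takes $4^d$ times a polynomial in $d$ and the bit length of the numbers involved.*

1. *Applying $\Lambda\iota\otimes\Lambda\iota$ to a tensor.*
2. *Transforming a tensor $\sum_i\alpha_i\otimes\alpha_i$, where the $\alpha_i$ are blades in $\Lambda U^+$, into a tensor $\sum_j\beta_j\otimes\beta_j$, where the $\beta_j$ are blades in $\Lambda U$. Every $[\beta_j]$ contains some $\iota^{-1}[\alpha_i]$, and every $\iota^{-1}[\alpha_i]$ equals some $[\beta_j]$.*

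*Proof.* By Gaussian elimination, $\iota$ is a composition of $O(d^2)$ maps between spaces of dimension at most $d$, each of one of three kinds: an elementary automorphism, the erasure of a coordinate, or the addition of a zero coordinate. For each of them, the induced map on exterior algebras has at most two non-zero entries per column. This proves the first item.

The guarantee in the second item is preserved under composition, so it suffices to treat the three kinds. In each case we specify one or two linear maps $\Phi$, and replace the tensor $\tau$ by $\sum_\Phi(\Phi\otimes\Phi)\tau$.

- If $\iota$ is an elementary automorphism, use $\Phi=\Lambda(\iota^{-1})$.
- If $U=\langle e\rangle\oplus U^+$ and $\iota$ erases $e$, use $\Phi(\alpha)=e\wedge\alpha$. This is a blade of $\iota^{-1}[\alpha]$.
- If $U^+=\langle e\rangle\oplus U$ and $\iota$ is the inclusion, write $\alpha=\Phi_0(\alpha)+e\wedge\Phi_1(\alpha)$ with $\Phi_0(\alpha),\Phi_1(\alpha)\in\Lambda U$, and use both maps.

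In the third case, if $[\alpha]\subseteq U$, then $\Phi_0(\alpha)=\alpha$ and $\Phi_1(\alpha)=0$. Otherwise $\alpha=(e+y)\wedge\beta$ for some $y\in U$ and some blade $\beta$ of $[\alpha]\cap U$. Then $\Phi_1(\alpha)=\beta$, while $\Phi_0(\alpha)=y\wedge\beta$ is zero or a blade of a subspace containing $[\beta]$.

All these maps again have at most two non-zero entries per column. ∎

For a node $t$, a set $A\subseteq X_t$ inducing a chordal graph, and an integer $j$, let $\mathcal C_t(A,j)$ consist of the sets $S\subseteq V_t$ such that $G[S]$ is chordal, $S\cap X_t=A$, and $|S\setminus A|=j$. We compute a tensor $\tau_t(A,j)=\sum_i\alpha_i\otimes\alpha_i$, where the $\alpha_i$ are blades in $\Lambda U(A)$, with two properties.

- **(S)** For every $i$, some $S\in\mathcal C_t(A,j)$ satisfies $R(A,S)\subseteq[\alpha_i]$.
- **(C)** For every $S\in\mathcal C_t(A,j)$, some $i$ satisfies $R(A,S)=[\alpha_i]$.

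We use $A'$, $A^+$, and $\iota$ as in Section 4. Zero summands are ignored.

**Leaf.** Set $\tau_t(\emptyset,0)=1\otimes1$, and set the other entries to zero.

**Introduce vertex.** Set $\tau_t(A,j)=(\Lambda\iota\otimes\Lambda\iota)\,\tau_{t'}(A',j)$. If $v\notin A$, this copies the entry.

Otherwise, let $S'\in\mathcal C_{t'}(A',j)$. By Lemma 2, $S=S'\cup\{v\}$ induces a chordal graph exactly when $R(A',S')\cap\ker\iota=0$. Moreover, $R(A,S)=\iota(R(A',S'))$. A blade $\alpha$ survives exactly when $[\alpha]\cap\ker\iota=0$, and it then becomes a blade of $\iota[\alpha]$. Thus (S) and (C) are preserved.

**Forget vertex.** Start with $\tau_{t'}(A,j)$. If $G[A^+]$ is chordal, add the result of applying the second operation of Lemma 4 to $\tau_{t'}(A^+,j-1)$. Properties (S) and (C) follow from that lemma and (2).

**Join.** Set
$$\tau_t(A,j)=\sum_{j'+j''=j}\tau_{t'}(A,j')\cdot\tau_{t''}(A,j''),$$
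where the product is the bilinear operation $(\alpha\otimes\alpha')(\beta\otimes\beta')=(\alpha\wedge\beta)\otimes(\alpha'\wedge\beta')$.

If $\alpha\wedge\beta\ne0$, the kernels of the two sets supplied by (S) intersect trivially. By Lemma 2, their union induces a chordal graph, and its kernel lies in $[\alpha\wedge\beta]$. This proves (S). Conversely, Lemma 2 shows that the two parts of any $S\in\mathcal C_t(A,j)$ have kernels with trivial intersection and sum $R(A,S)$. This proves (C).

**Theorem 3.** *ChVD can be solved deterministically in time $(2^\omega+1)^w\cdot n^{O(1)}$ given a tree decomposition of width $w$, and in time $5^w\cdot n^{O(1)}$ given a path decomposition of width $w$.*

*Proof.* At the root, $U(\emptyset)=0$, so $\tau_{t_0}(\emptyset,j)$ is a sum of squares of non-zero rationals. By (S) and (C), it is positive exactly when some $j$ vertices induce a chordal graph.

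Multiplying any map on exterior algebras by a non-zero integer does not change the represented subspaces. We may therefore keep all entries integral. The bit length at a node exceeds the sum of the bit lengths at its children by at most $n^{O(1)}$, so it remains polynomial.

By Lemmas 3 and 4, an introduce or forget node takes time $\sum_{A\subseteq X_t}4^{|A|}n^{O(1)}=5^wn^{O(1)}$. This proves the bound for path decompositions.

For a join, write $U=U(A)$ and identify $\Lambda U\otimes\Lambda U$ with $\Lambda(U\oplus U)$. Blades are homogeneous, so each stored tensor is a sum of parts of bidegree $(a,a)$. The product of parts of bidegrees $(a,a)$ and $(b,b)$ is their exterior product multiplied by $(-1)^{ab}$. Proposition 2, with $D\le2|A|$, computes it in time $2^{\omega|A|}n^{O(1)}$. Summing over $A$ gives the claimed bound. ∎

## 6 An algorithm for ChED

For edge deletion, the table must record the graph retained on the bag. The number of possibilities is known asymptotically [2], but a rough estimate is enough.

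**Lemma 5.** *There are at most $2^{b^2/4+O(b\log b)}$ chordal graphs on $b$ labeled vertices.*

*Proof.* Order the vertices starting with a maximum clique, of size $r$ say, so that the earlier neighbors of each vertex form a clique. Each of the last $b-r$ vertices chooses a subset of a maximal clique of the preceding graph. It has at most $b\,2^r$ choices. Sum over $r$ and the $b!$ orders, and use $r(b-r)\le b^2/4$. ∎

We work over $\mathbb F_2$. A partial solution at $t$ is a chordal spanning subgraph $H$ of $G[V_t]$. Its *state* is $(B,R(B,H))$, where $B=H[X_t]$, and its *value* is $|E(H)\setminus E(B)|$. For each state that occurs, we store the maximum value.

**Leaf.** The only state is the empty one, with value $0$.

**Introduce vertex.** For each state $(B',R')$ of the child, try every chordal spanning subgraph $B$ of $G[X_t]$ with $B-v=B'$. If $R'\cap\ker\iota_{B',B}=0$, produce $(B,\iota_{B',B}(R'))$ with the same value.

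**Forget vertex.** From each state $(B^+,R^+)$, produce $(B,\iota_{B,B^+}^{-1}(R^+))$, where $B=B^+-v$. Increase the value by $\deg_{B^+}(v)$.

**Join.** From states $(B,R_1)$ and $(B,R_2)$ of the two children with $R_1\cap R_2=0$, produce $(B,R_1+R_2)$. Add their values.

**Theorem 4.** *Given a tree decomposition of width $w$, ChED can be solved deterministically in time $2^{w^2/4+O(w\log w)}\cdot n$.*

*Proof.* By Lemma 2 and (2), whether a combination of partial solutions is chordal depends only on their states, and its state is the one produced above. Thus the root stores the maximum number of edges of a chordal spanning subgraph.

Lemmas 3 and 5 bound the number of states by $2^{w^2/4+O(w\log w)}$. An introduce node tries at most $2^w$ neighborhoods per state. A join combines only states with the same graph $B$, so each state has $2^{O(w\log w)}$ partners. With subspaces in reduced echelon form and sorted tables, each transition takes time $w^{O(1)}$. ∎

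## 7 A lower bound for ChVD

Both reductions start from a CNF formula $\varphi$ without empty clauses, together with a path decomposition of its primal graph whose bags have size at most $p$. Greedily give each variable one of $p$ *slots*, so that variables sharing a bag have different slots.

Scanning the decomposition produces a polynomially long sequence of events. A *write* puts an arbitrary bit in the slot of a variable when that variable first appears. A *check* tests a clause on the current contents of the slots, at a bag containing all its variables. The formula is satisfiable if and only if the bits can be chosen so that all checks succeed.

In this section, $\varphi$ is a 3-CNF formula. Fix an integer $\eta\ge1$. A *word* is an ordered partition $(D,P,Q)$ of $\{1,\dots,3\eta\}$ into three sets of size $\eta$. Let $\gamma$ be the binary logarithm of the number of words, rounded down. Then $\gamma/(3\eta)\to\log_23$ as $\eta\to\infty$. Group the slots into $\lceil p/\gamma\rceil$ *registers* of at most $\gamma$ slots, and encode the possible contents of each register by distinct words.

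There is one initial *step* for each register, which outputs arbitrary contents. Each event is a further step, which reads the at most three registers it involves and outputs their new contents. Call each output a *wire*. A wire is read by at most one step, namely the next one involving its register.

An *option* of a step assigns words to its input and output wires in a way the step permits. A write may change only its slot. A check changes nothing and requires its clause to be satisfied. Each step has at least one option and, for fixed $\eta$, only $O(1)$ options. The formula is satisfiable exactly when we can select one option per step so that the selections agree on every wire.

We construct a multigraph. Two vertices are *in conflict* if they are joined by two parallel edges.

- Create a vertex $z$. For each wire $e$ and each $1\le i\le3\eta$, create two vertices $v_{e,i}$ and $\bar v_{e,i}$ in conflict.
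- Create a vertex adjacent to $z$ for each option. Put the options of each step pairwise in conflict.
- Suppose option $o$ assigns $(D,P,Q)$ to an output wire $e$. Put $o$ in conflict with $v_{e,i}$ for $i\in D$ and with $\bar v_{e,i}$ for $i\notin D$. Join $o$ to $v_{e,i}$ by a single edge for $i\in P$.
- Suppose option $o$ assigns $(D,P,Q)$ to an input wire $e$. Put $o$ in conflict with $v_{e,i}$ for $i\in D$. Join $o$ to $v_{e,i}$ by a single edge for $i\in Q$.

Let $k$ be the number of pairs $\{v_{e,i},\bar v_{e,i}\}$, plus the number of options, minus the number of steps.

**Lemma 6.** *The multigraph has a feedback vertex set of size at most $k$ if and only if $\varphi$ is satisfiable.*

*Proof.* Given agreeing options, keep them and $z$. For a wire with word $(D,P,Q)$, keep $v_{e,i}$ for $i\notin D$ and $\bar v_{e,i}$ for $i\in D$. This deletes $k$ vertices and destroys all conflicts. The remaining options form a star with $z$, and every other remaining vertex has degree at most one. So the remaining graph is a forest.

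Conversely, the conflicts force a feedback vertex set of size at most $k$ to keep $z$, exactly one vertex of each pair, and exactly one option per step. Suppose the retained options $o$ and $o'$ output and read a wire $e$, with words $(D,P,Q)$ and $(D',P',Q')$.

The conflicts of $o$ imply that $v_{e,i}$ is deleted exactly for $i\in D$. Those of $o'$ give $D'\subseteq D$, so $D'=D$. An index $i\in P\cap Q'$ would leave the cycle $z,o,v_{e,i},o'$. Hence $Q'\subseteq Q$, and the two words are equal. ∎

**Theorem 5.** *Unless the pw-SETH fails, there is no $\varepsilon>0$ such that ChVD can be solved in time $(3-\varepsilon)^w\cdot n^{O(1)}$, even given a path decomposition of width $w$.*

*Proof.* For each step, form a bag containing $z$, the vertices $v_{e,i}$ of the latest wire of every register, the options of the step, and all vertices of its output wires. This gives a path decomposition of width $3\eta p/\gamma+O(1)$.

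Subdivide every edge once. The feedback vertex number is unchanged, and the width grows by at most one. The resulting graph is simple and bipartite, so its induced chordal subgraphs are its induced forests. By Lemma 6, the assumed algorithm decides $\varphi$ in time $O^*((3-\varepsilon)^{3\eta p/\gamma})$. For a large enough constant $\eta$, we have $(3-\varepsilon)^{3\eta/\gamma}<2$. ∎

## 8 A lower bound for ChED

The idea is to store $p$ bits in the edges between two sets of about $\sqrt p$ vertices each. Clauses may now have any length, and we assume $p\ge2$.

Let $r=\lceil\sqrt p\rceil$, and group the slots into at most $r$ registers of at most $r$ slots. Create a *block* of fresh variables for the initial contents of each register, and a new block after each write to it. Add clauses saying that consecutive blocks of a register agree outside the written slot. Express every check as a clause on the current blocks.

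This gives an equisatisfiable formula $\psi$ of polynomial size, with $J$ blocks and $m$ clauses, say. It also gives a sequence of sets of at most $r+1$ blocks such that each block occurs in consecutive sets, and the blocks met by any clause occur together in some set.

Set
$$\eta=\lceil\log_2p\rceil,\qquad\gamma=\Big\lfloor\log_2\tbinom{2\eta}{\eta}\Big\rfloor,\qquad s=\lceil r/\gamma\rceil.$$
Let $Z$ be the disjoint union of sets $Z_1,\dots,Z_s$ of size $2\eta$. Since $\gamma/(2\eta)\to1$, we have $|Z|=(1+o(1))\sqrt p$.

Split each block $j$ into $s$ *cells* $(j,i)$ of at most $\gamma$ variables. Encode the assignments of cell $(j,i)$ by distinct $\eta$-element subsets of $Z_i$, called its *codewords*. A cell has at most $4^\eta\le4p^2$ codewords. An empty cell has one.

We first build a graph $G_0$ whose edges are labeled *rigid*, *paid*, or *free*.

- Make $Z\cup\{b_0\}$ a clique of rigid edges, where $b_0$ is a new vertex.
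- For each block $j$, put $b_{j,0}=b_0$ and create vertices $b_{j,1},\dots,b_{j,s}$. Join each of these new vertices to all of $Z$ by free edges.
- For each codeword $D$ of cell $(j,i)$, create a vertex $y_{j,i,D}$. Give it a rigid edge to $b_{j,i-1}$, a paid edge to $b_{j,i}$, and free edges to $(Z\setminus Z_i)\cup D$.
- Add a vertex $z$ with rigid edges to all preceding vertices. The vertices created so far form the *core*.
- For each clause $C$, create a vertex $c_C$. For each codeword $D$ of a cell $(j,i)$ whose assignment makes a literal of $C$ true, create a vertex $x_{C,j,i,D}$. Give it a rigid edge to $c_C$ and paid edges to the $\eta+1$ vertices of $D\cup\{b_{j,s}\}$.

Let $L=Js+m(\eta+1)$.

**Lemma 7.** *The graph $G_0$ has a chordal spanning subgraph containing all rigid edges and at least $L$ paid edges if and only if $\psi$ is satisfiable.*

*Proof.* Let $H$ be such a subgraph. For each cell $(j,i)$, at most one vertex $y_{j,i,D}$ keeps its paid edge. Otherwise, two of them would form a hole with $b_{j,i-1}$ and $b_{j,i}$.

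For each clause $C$, at most one neighbor of $c_C$ keeps an edge to the core. Indeed, the neighbors of $c_C$ are pairwise non-adjacent, while the core is connected through $z$ and avoids $N[c_C]$. Two such neighbors would therefore give a hole.

Thus $H$ has at most $L$ paid edges, and all these bounds are attained. Every cell $(j,i)$ selects one codeword $D_{j,i}$, and every clause has a vertex that keeps all its $\eta+1$ paid edges.

For a block $j$, the selected vertices form an induced path
$$b_0,\ y_{j,1,D_{j,1}},\ b_{j,1},\ \dots,\ y_{j,s,D_{j,s}},\ b_{j,s}.$$
Every vertex of $Z$ is adjacent to $b_0$. If it is also adjacent to $b_{j,s}$, then it is adjacent to the whole path, as otherwise there would be a hole. Consequently,
$$N_H(b_{j,s})\cap Z_i\subseteq D_{j,i}.\tag{3}$$

Suppose $x=x_{C,j,i,D}$ keeps all its paid edges. Every $a\in D$ is adjacent to $b_{j,s}$, since otherwise $x,a,z,b_{j,s}$ would be a hole. By (3), $D\subseteq D_{j,i}$, and these sets have equal size. Hence $D=D_{j,i}$, and the selected codewords satisfy every clause.

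Conversely, let the codewords $D_{j,i}$ encode a satisfying assignment, and put
$$Z^{j,i}=D_{j,1}\cup\dots\cup D_{j,i}\cup Z_{i+1}\cup\dots\cup Z_s.$$
Keep all rigid edges. For each cell, keep the paid edge between $y_{j,i,D_{j,i}}$ and $b_{j,i}$, and the free edges from these two vertices to $Z^{j,i}$. For each clause, select one vertex $x_{C,j,i,D_{j,i}}$ and keep its paid edges. Delete all other edges. Exactly $L$ paid edges remain.

To see that this graph is chordal, remove its vertices in the following order:

1. the unselected vertices $x$, and then the vertices $c_C$;
2. the selected vertices $x$;
3. the unselected vertices $y$;
4. the selected path of each block, from $b_{j,s}$ back to, but excluding, $b_0$.

Each vertex is simplicial when removed. In the second stage, this follows from $D_{j,i}\subseteq Z^{j,s}$. In the fourth, it follows from $Z^{j,i}\subseteq Z^{j,i-1}$, where $Z^{j,0}=Z$. What remains is the clique $Z\cup\{b_0,z\}$. ∎

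**Lemma 8.** *From $\varphi$ we can construct, in polynomial time, an equivalent instance of ChED together with a path decomposition of width $(2+o(1))\sqrt p$.*

*Proof.* Let $e=|E(G_0)|$, and let $k_0\ge0$ be the number of paid edges minus $L$. Put $M=e+1$ and $k=k_0M+e$. Obtain $G$ by attaching $M$ new vertices to every paid edge and $k+1$ new vertices to every rigid edge. Each attached vertex is adjacent exactly to the two ends of its edge.

Suppose $\psi$ is satisfiable. Perform the deletions from the proof of Lemma 7. For each deleted paid edge, also delete one edge at each vertex attached to it. All attached vertices are then simplicial, so the result is chordal. At most $k_0M+e=k$ edges are deleted.

Conversely, suppose that deleting at most $k$ edges makes $G$ chordal. If an edge $uv$ of $G_0$ is deleted, at most one vertex attached to it can keep both its edges, since two would form a hole with $u$ and $v$. Counting $uv$ itself, deleting a paid edge thus costs at least $M$, and deleting a rigid edge costs at least $k+1$. As $k<(k_0+1)M$, no rigid edge and at most $k_0$ paid edges are deleted. Lemma 7 now shows that $\psi$ is satisfiable.

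For the decomposition, follow the sequence of sets of blocks. Put $Z\cup\{b_0,z\}$ in every bag, and put $b_{j,s}$ in the bags where block $j$ occurs. By repeating suitable bags, we can cover the other vertices of a block with three additional vertices at a time, namely $b_{j,i-1}$, $y_{j,i,D}$, and $b_{j,i}$. The vertices of a clause need two additional vertices at a time, and the attached vertices need one more. The width is $|Z|+r+O(1)=(2+o(1))\sqrt p$. ∎

**Theorem 6.** *The following hold even when a path decomposition of width $w$ is given.*

1. *Unless the pw-SETH fails, there is no $\varepsilon>0$ such that ChED can be solved in time $2^{(1/4-\varepsilon)w^2}\cdot n^{O(1)}$.*
2. *Unless $\mathsf{FPT}=\mathsf{W[1]}$, ChED cannot be solved in time $2^{w^2/\sigma(w)}\cdot n^{O(1)}$ for any computable, non-decreasing, unbounded function $\sigma$.*

*Proof.* By Lemma 8, an algorithm as in the first item decides $\varphi$ in time $O^*(2^{(1-4\varepsilon+o(1))p})$.

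For the second item, consider an instance of Clique with $N\ge2$ vertices and parameter $\kappa\ge2$. Encode $\kappa$ vertices by $p=\kappa\lceil\log_2N\rceil$ Boolean variables. For every two positions and every pair of codes that does not describe an edge, add a clause forbidding that pair. The formula has polynomial size and is satisfiable exactly when the clique exists.

Apply Lemma 8, starting from a single bag. We obtain a width bound $w=\Theta(\sqrt{\kappa\log N})$. If $\sigma(w)\ge\kappa$, the assumed algorithm takes time $N^{O(1)}$. Otherwise $N$ is bounded by a computable function of $\kappa$, and exhaustive search suffices. So Clique is fixed-parameter tractable. ∎

## 9 Conclusions and further research

With randomization, the optimal dependence on the width for ChVD is $3^w$, the same as for FVS. For ChED it is $2^{(1/4+o(1))w^2}$. The optimality of both constants rests on the pw-SETH, while the quadratic exponent for ChED needs only $\mathsf{FPT}\ne\mathsf{W[1]}$.

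We do not know a deterministic $O^*(3^w)$ algorithm for ChVD; by subdivision, it would also give one for FVS. We also did not optimize the polynomial factors in Theorems 1 and 3, and it would be useful to combine their bases with the linear dependence on $n$ and the arbitrary weights of [19]. Finally, which other hereditary classes have an identity like that of Lemma 1, with a gluing defect that is the dimension of an intersection in a space of dimension $O(w)$?
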